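# Rounding Submodular Fractional Allocations with Exact Marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** When valuations are additive, every fractional allocation is the average of integral allocations in which each agent loses at most one good. This fact underlies the Shmoys–Tardos theorem on generalized assignment and the utility guarantee of Budish, Che, Kojima and Milgrom. We extend it to monotone submodular valuations, measuring fractional bundles by the multilinear extension.

Every fractional allocation is the average of integral allocations in which each agent loses an $\epsilon$ fraction of her value and $O(\epsilon^{-2})$ goods, however many agents there are. It is also the average of integral allocations in which each agent loses only $O(\log mn)$ goods, for $m$ goods and $n$ agents. If the usual quotas on bundle sizes are imposed as well, a loss of $\Omega(\sqrt m)$ goods is unavoidable. The proofs build on the cycle cancellation of Chekuri, Kulkarni, Mehta and Vondrák, and give algorithms in the value-oracle model.

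## 1 Introduction

The entries of a fractional allocation often carry commitments. They may be probabilities promised to the agents, or they may have been chosen to meet a budget. This paper shows how to keep such commitments while rounding an allocation for submodular agents.

Let $\mathcal N$ be a set of $n\ge2$ agents and $\mathcal M$ a set of $m$ indivisible goods. Agent $i$ has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$. A *fractional allocation* is a nonnegative matrix $x$ with $\sum_i x_{ij}=1$ for every good $j$. We write $x_i$ for the row of agent $i$, and put
$$\alpha_i=\max\{v_i(\{j\}):x_{ij}>0\}.$$
A lottery over allocations $(A_1,\dots,A_n)$ *implements* $x$ if $\Pr[j\in A_i]=x_{ij}$ for all $i,j$. For any costs $c_{ij}$, some outcome of such a lottery costs at most $c\cdot x$. The additive case is classical.

**Lemma 1 ([ST93, BCKM13]).** *If the valuations are additive, then $x$ is implemented by a lottery in which every outcome satisfies $v_i(A_i)\ge\sum_jx_{ij}v_i(\{j\})-\alpha_i$ for all $i$. One can also require each $|A_i|$ to be $\sum_jx_{ij}$ rounded up or down.*

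For submodular valuations we use the standard benchmark.

**Definition 1 (Multilinear extension).** $V_i(x_i)$ is the expected value of $v_i(R)$, where $R$ contains each good $j$ independently with probability $x_{ij}$.

Two partial analogues of Lemma 1 are known. Chekuri, Kulkarni, Mehta and Vondrák [CKMV25] cancel cycles in the support of $x$ and find an allocation with $v_i(A_i)\ge V_i(x_i)-\alpha_i$. The valuations dictate the direction of each cancellation, so neither marginals nor costs are preserved. Independent rounding does preserve the marginals. However, concentration [CVZ10] and a union bound give only $(1-\epsilon)V_i(x_i)-O(\epsilon^{-1}\log n)\alpha_i$.

This leaves the question of whether exact marginals are compatible with a loss that does not grow with the number of agents, or with the value of the bundle. We are not aware of an earlier answer in either case. We answer both parts affirmatively, the second up to a logarithmic factor.

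**Theorem 1.** *For every $\epsilon\in(0,1/2]$, every fractional allocation $x$ is implemented by a lottery in which every outcome satisfies*
$$v_i(A_i)\ge(1-\epsilon)V_i(x_i)-O(\epsilon^{-2})\,\alpha_i\qquad\text{for all }i.$$

**Theorem 2.** *Every fractional allocation $x$ is implemented by a lottery in which every outcome satisfies*
$$v_i(A_i)\ge V_i(x_i)-O(\log mn)\,\alpha_i\qquad\text{for all }i.$$

The hidden constants are absolute. We do not know whether the logarithm in Theorem 2 can be replaced by a constant. The quotas in Lemma 1, on the other hand, cannot be retained.

**Theorem 3.** *There are instances with arbitrarily large $m$ and with the following property. Every lottery that implements $x$ and meets the quotas of Lemma 1 has an outcome in which some agent $i$ receives at most $V_i(x_i)-\Omega(\sqrt m)\,\alpha_i$, where $\alpha_i>0$.*

Polynomial-time versions of Theorems 1 and 2 appear at the end of Section 2.

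The idea we take from [CKMV25] is that value can be passed along a path of agents at no loss. Each agent on the path trades one good for another at her own exchange rate. To preserve marginals, a move must be safe in both directions, and a single cycle usually is not. We use a theorem of Mader to find many disjoint paths between the same two agents. Two of these paths form a nearly neutral cycle, which leads to Theorem 2. For Theorem 1 we remove the remaining imbalance with two more paths, and pay for the second-order error by slightly distorting the multilinear extension.

Some ingredients are standard. Moving randomly in opposite directions comes from dependent rounding [GKPS06], and dropping constraints with few fractional variables comes from [BF81]. Potentials involving $\sum_j x_j(1-x_j)$ are common in discrepancy theory [BLV22].

### 1.1 Applications

Table 1 compares the guarantees. We then describe two settings in which the marginals matter.

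| Valuations | Marginals kept | Value of agent $i$ | Reference |
|---|---|---|---|
| additive | yes, with quotas | $V_i-\alpha_i$ | [ST93, BCKM13] |
| submodular | no | $V_i-\alpha_i$ | [CKMV25] |
| submodular | yes | $(1-\epsilon)V_i-O(\epsilon^{-1}\log n)\alpha_i$, with high probability | [CVZ10] |
| submodular | yes | $(1-\epsilon)V_i-O(\epsilon^{-2})\alpha_i$ | Theorem 1 |
| submodular | yes | $V_i-O(\log mn)\alpha_i$ | Theorem 2 |
| submodular | yes, with quotas | can be as low as $V_i-\Omega(\sqrt m)\alpha_i$ | Theorem 3 |

*Table 1: Guarantees for rounding a fractional allocation.*

#### 1.1.1 Generalized assignment

Here assigning good $j$ to agent $i$ costs $c_{ij}$. Every agent has a target value, and the total cost must stay within a budget.

**Related work.** Shmoys and Tardos [ST93] added costs to the rounding theorem of Lenstra, Shmoys and Tardos [LST90]. Rohwedder, Rouhani and Wennmann [RRW25] gave a cost-preserving dependent rounding with Chernoff-type guarantees and applied it to an additive budgeted Santa Claus problem. The allocation problems in [CKMV25] have no costs.

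**Our contributions.** For submodular agents we meet a $1-1/e-\epsilon$ fraction of every target, up to $O(\epsilon^{-2})$ goods, without exceeding the budget.

#### 1.1.2 Implementing random assignments

Here $x$ is prescribed, for instance by entitlements or by an ordinal mechanism, and every outcome of the lottery should be fair.

**Related work.** Lemma 1 is a basic tool for best-of-both-worlds fairness [BEF22] and for truthful-in-expectation mechanisms [BFM26, MTW26] with additive agents. Akbarpour and Nikzad [AN20] satisfy further constraints approximately, using concentration. Feige [Fei26] studies best-of-both-worlds allocations for subadditive agents.

**Our contributions.** Theorems 1 and 2 apply to any prescribed marginals. We illustrate this with the anyprice share. Theorem 3 shows that the full additive statement fails for submodular agents.

## 2 Cycle Cancellation with Fixed Marginals

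We restrict $v_i$ to the support of $x_i$ and scale it so that $\alpha_i=1$. If $\alpha_i=0$, there is nothing to prove for $i$ and we do not scale. We then replace $v_i(S)$ by $v_i(S)+|S|/m$. This costs an additive $1$ in every bound and places all first derivatives of $V_i$ in $[1/m,2]$.

A coordinate is *fractional* if it lies in $(0,1)$. Let $d_i$ be the number of fractional coordinates of agent $i$. A *direction* is a matrix $z$, supported on the fractional coordinates, with $\sum_i z_{ij}=0$ for every $j$. A vector is *simple* if it has at most one positive and at most one negative entry.

**Lemma 2 ([CKMV25]; see also [LXYZ25]).** *If $z_i$ is simple and $x_i+tz_i\in[0,1]^m$, where $t$ has either sign, then $V_i(x_i+tz_i)\ge V_i(x_i)+t\,z_i\cdot\nabla V_i(x_i)$.*

*Proof.* The only remaining term in the expansion is $t^2z_{ij}z_{il}\,\partial_j\partial_lV_i$, where $z_{ij}z_{il}\le0$. Submodularity gives $\partial_j\partial_lV_i\le0$. ∎

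For a threshold $K\ge2$, agent $i$ is *active* if $d_i>K$. Integral coordinates will never change. Hence an agent who is inactive at a point $y$ finishes with
$$v_i(A_i)\ge v_i(\{j:y_{ij}=1\})\ge V_i(y_i)-2K.\tag{1}$$
It therefore suffices to protect the active agents.

### 2.1 Paths in the transfer graph

The *transfer graph* is a multigraph on the agents. For each good $j$, list the agents who hold $j$ fractionally, and join consecutive agents by an edge labelled $j$. Each fractional good of an agent labels one or two of her edges. Parallel edges have different labels.

An oriented edge defines the direction that moves one unit of its label from its tail to its head. The edges with a given label form a path, so the directions of distinct edges are linearly independent.

Suppose that each active agent $i$ has a positive vector $g_i$ indexed by her fractional goods. Let $P$ be a path whose interior agents are active. Send a positive amount along its first edge, and choose the later amounts successively so that $g_i\cdot z_i=0$ for each interior agent. Call the resulting direction $z^P$. It is unique up to scaling, and each interior row is simple. This is the exchange used in [CKMV25].

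We need the following theorem of Mader [Mad73]: *every simple graph with an edge contains two vertices $u,v$ joined by $\min\{\deg u,\deg v\}$ internally disjoint paths.*

**Lemma 3.** *If $x$ is not integral, one of the following holds.*

*(A) There is a nonzero direction $z$ such that $z_i$ is simple and $g_i\cdot z_i=0$ for every active $i$.*

*(B) There are active agents $u\ne v$ and at least $d_v-1$ paths from $v$ to $u$ through active agents, whose first edges have distinct labels. Two of these paths coincide after their first edges if they have the same second vertex. Otherwise they are internally disjoint.*

*Proof.* An edge between two inactive agents gives (A). If there is no such edge, take a component $C$ of the subgraph induced by the active agents.

If two edges leave $C$, connect them by a path inside $C$. This produces a path or cycle whose ends are inactive, and the exchange along it gives (A).

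Otherwise at most one edge leaves $C$, so $C$ contains an edge. Apply Mader's theorem to the simple graph underlying $C$, letting $v$ be the vertex of smaller degree. We obtain internally disjoint paths from $v$ to $u$, one through each neighbor of $v$ in $C$. Fix an edge of the multigraph for each step of these paths.

All but at most one of the fractional goods of $v$ label an edge at $v$ inside $C$. Choose one such edge for each good, and continue from its other end along the corresponding path. This gives (B). ∎

### 2.2 Losing a constant number of goods

Call a symmetric matrix $H$ *tame* if its diagonal is positive and
$$0\le-\epsilon H_{jl}\le\sqrt{H_{jj}H_{ll}}\qquad(j\ne l).$$
Tameness is preserved by taking principal submatrices and by the scaling $H\mapsto DHD$, where $D$ is positive and diagonal. By Cauchy–Schwarz it is also preserved by convex combinations. If $H$ is tame and $z\ne0$ is simple, then $z^\top Hz>0$.

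Put $\phi(s)=1-(1-s)^{1-\epsilon}$ and $G_i(x_i)=V_i(\phi(x_i))$, with $\phi$ applied to each coordinate.

**Lemma 4.** *We have $(1-\epsilon)V_i\le G_i\le V_i$, and $G_i=v_i$ at integral points. On the fractional coordinates, the gradient of $G_i$ is positive and its Hessian is tame.*

*Proof.* Omit the index $i$. The function $\phi$ is convex, fixes $0$ and $1$, and satisfies $(1-\epsilon)s\le\phi(s)\le s$. The first claims follow because $V$ is monotone and is concave along nonnegative directions.

Let $y=\phi(x)$. The derivative $\partial_jV$ is nonnegative everywhere and affine in $y_l$. Its value at $y_l=1$ is $\partial_jV(y)+(1-y_l)\partial_j\partial_lV(y)$, so
$$0\le-\partial_j\partial_lV(y)\le\frac{\partial_jV(y)}{1-y_l}.\tag{2}$$
Direct differentiation gives $\phi''=\frac{\epsilon}{1-\epsilon}\cdot\frac{(\phi')^2}{1-\phi}$. Thus
$$\partial_j^2G=\frac{\epsilon}{1-\epsilon}\cdot\frac{\phi'(x_j)^2\,\partial_jV(y)}{1-y_j},\qquad \partial_j\partial_lG=\phi'(x_j)\phi'(x_l)\,\partial_j\partial_lV(y).$$
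Multiplying (2) by the same inequality with $j$ and $l$ exchanged proves tameness. ∎

Set $k=\lceil66/\epsilon\rceil$. The next lemma lets two agents trade along $k$ paths at once.

**Lemma 5.** *Let $H,H'$ be tame $k\times k$ matrices, and let $a,b\in\mathbb R^k$. There is a vector $t$ with $a\cdot t=b\cdot t=0$, $t^\top Ht>0$ and $t^\top H't>0$.*

*Proof.* Yuan's lemma [Yua90] states that if the maximum of two real quadratic forms is everywhere nonnegative, then some convex combination of them is positive semidefinite. Apply it to $-H$ and $-H'$ on the subspace $a\cdot t=b\cdot t=0$. If the lemma failed, some tame matrix would be negative semidefinite on this subspace. It therefore suffices to treat one tame matrix $H$.

Rescale the coordinates so that $H$ has unit diagonal. Its other entries then lie in $[-1/\epsilon,0]$.

Consider the $k$ vectors $(a_p,b_p)\in\mathbb R^2$. If one of them is zero, take $t=e_p$. Otherwise choose among them a basis of their span with maximum volume. By Cramer's rule, each vector has a coefficient vector $\gamma_p$ in this basis with entries in $[-1,1]$.

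There are at least $k-2$ indices outside the basis. For two of them, $p$ and $q$, the angle between $\gamma_p$ and $\gamma_q$ is at most $2\pi/(k-2)$. Order them so that $\kappa=\|\gamma_p\|_2/\|\gamma_q\|_2\le1$, and let $r=\gamma_p-\kappa\gamma_q$. Since $\|\gamma_p\|_2\le\sqrt2$,
$$\|r\|_1\le\sqrt2\,\|r\|_2\le\frac{4\pi}{k-2}<\frac{\epsilon}{5}.$$
Place the entries of $r$ at the indices of the basis, and put $t=e_p-\kappa e_q-r$. Then $a\cdot t=b\cdot t=0$. The simple vector $e_p-\kappa e_q$ contributes at least $1$ to the quadratic form. Hence
$$t^\top Ht\ge1-\frac{4\|r\|_1+\|r\|_1^2}{\epsilon}>0.\qquad∎$$

**Lemma 6.** *Let $K=2k^2$ and let $x$ be non-integral. Give each active agent a positive vector $g_i$ and a tame matrix $H_i$, indexed by her fractional goods. There is a nonzero direction $z$ such that, for every active $i$, the row $z_i$ has at most $k$ nonzero entries and*
$$g_i\cdot z_i=0,\qquad z_i^\top H_iz_i>0\ \text{ unless }z_i=0.$$

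*Proof.* Case (A) of Lemma 3 is immediate. In case (B) there are at least $2k^2$ paths.

If $k$ of them have the same second vertex, keep only their first edges and rename that vertex $u$. Otherwise there are at least $2k$ different second vertices. Keep one path for each. A label occurs on at most two edges at $u$, so we can retain $k$ paths whose last edges have distinct labels.

In both cases we have internally disjoint paths $P_1,\dots,P_k$ from $v$ to $u$, with distinct labels at $v$ and distinct labels at $u$. Put $z=\sum_pt_pz^{P_p}$. Each interior agent lies on one path, so her row is simple and orthogonal to $g_i$ for every $t$.

The rows $z_u$ and $-z_v$ are positive diagonal rescalings of $t$. Thus $z_u^\top H_uz_u$ and $z_v^\top H_vz_v$ are tame quadratic forms in $t$, while $g_u\cdot z_u$ and $g_v\cdot z_v$ are linear forms. Choose $t$ by Lemma 5. ∎

*Proof of Theorem 1.* Let $K=2k^2$. We show that $x$ is implemented by a lottery whose outcomes satisfy $v_i(A_i)\ge G_i(x_i)-2K$ for all $i$. This suffices by Lemma 4. We use induction on the number of fractional coordinates, the integral case being trivial.

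Let $R$ consist of the fractional allocations $y$ that agree with $x$ on its integral coordinates and satisfy $G_i(y_i)\ge G_i(x_i)$ for every agent active at $x$. The set $R$ is compact and contains $x$. Hence $x$ is a convex combination of extreme points of $\operatorname{conv}R$, and these points belong to $R$.

We claim that each such point $y$ has fewer fractional coordinates than $x$. Otherwise it has the same fractional coordinates and the same active agents. Apply Lemma 6 at $y$ with $g_i=\nabla G_i(y_i)$ and $H_i=\nabla^2G_i(y_i)$. By Taylor's theorem, both $y+\tau z$ and $y-\tau z$ lie in $R$ for small $\tau>0$. This contradicts extremality.

Implement each extreme point by induction and mix the lotteries. Agents active at $x$ receive the required value by the definition of $R$. The others receive it by (1) and $G_i\le V_i$. ∎

### 2.3 Losing no fraction of the value

We now work with $V_i$ itself. Fix a failure probability $\beta\in(0,1/2]$, and put
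$$Z=mn/\beta,\qquad L=\ln Z,\qquad\zeta=Z^{-10},\qquad K=\lceil L\rceil+4.$$

**Lemma 7.** *Let $x$ be non-integral, and let the entries of every $g_i$ lie in $[1/m,2]$. There is a direction $z$ with $\|z\|_\infty=1$ such that every active row $z_i$ is simple and satisfies*
$$|g_i\cdot z_i|\le\frac{C_0L}{d_i}\|z_i\|_\infty\qquad\text{or}\qquad|g_i\cdot z_i|\le2n\zeta,$$
*where $C_0$ is an absolute constant.*

*Proof.* Again only case (B) of Lemma 3 needs an argument. Scale the direction $z^p$ of the $p$th path so that $g_u\cdot z^p_u=1$, and let $a_p=-g_v\cdot z^p_v>0$. In each case below, all active rows are simple and at most one active agent has $g_i\cdot z_i\ne0$. We normalize $z$ at the end.

*Case 1: two paths with different second vertices have $a_p,a_q\le\zeta$.* Take $z=z^p-z^q$. The only imbalance is at $v$, and it is at most $\zeta$. The last edge of path $p$ carries an amount at least $1/2$. This amount is, up to sign, a sum of at most $n$ coordinates of $z$, because the edges with its label form a path. Thus $\|z\|_\infty\ge1/(2n)$.

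*Case 2: two paths with different second vertices have $a_p,a_q\ge1/\zeta$.* Take $z=z^p/a_p-z^q/a_q$. The only imbalance is at $u$, and it is at most $\zeta$. Here $\|z_v\|_\infty\ge1/2$.

*Case 3: neither case applies.* Consider the paths with a fixed second vertex $w$. If such a path starts with label $j$, then $a_p$ is proportional to $g_{vj}/g_{wj}$. Their values $a_p$ therefore differ by a factor of at most $4m^2$.

It follows that all the numbers $\ln a_p$ lie in three intervals of length $O(L)$. There are at least $d_v-1\ge5$ of them, so two satisfy $|\ln a_p-\ln a_q|=O(L/d_v)$. Take $z=z^p-z^q$. If the paths share their second vertex, their common part cancels. In either event the only imbalance is at $v$, where
$$|a_p-a_q|\le O(L/d_v)\max\{a_p,a_q\}\le O(L/d_v)\|z_v\|_\infty.\qquad∎$$

> **Algorithm 1: TwoWayCancellation$(x,\beta)$**
>
> 1. Repeat steps 2–4 until $x$ is integral, for at most $\lceil6Z\rceil$ rounds.
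> 2. Estimate the gradients $\nabla V_i(x_i)$ to within $\zeta$ in each coordinate by sampling. Clip the estimates to $[1/m,2]$ and call them $g_i$.
> 3. Find $z$ as in Lemma 7. Let $\tau$ be the largest number for which both $x\pm\tau z$ are feasible.
> 4. Replace $x$ by $x+\tau z$ or $x-\tau z$ according to a fair coin.
> 5. After the last round, assign any remaining goods independently according to $x$.

**Lemma 8.** *Algorithm 1 implements $x$. With probability at least $1-\beta$, every agent receives at least $V_i(x_i)-O(L)$.*

*Proof.* Every step preserves $x$ in expectation. Each round makes a new coordinate integral with probability at least $1/2$, so the expected number of rounds is at most $2mn$. By Markov's inequality, $x$ is still fractional at step 5 with probability at most $\beta/3$. Polynomially many samples make all estimates accurate except with probability $\beta/3$.

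Fix an agent $i$. In a round in which she is active, let $\mu=g_i\cdot z_i$ if the first bound of Lemma 7 holds, and let $\mu=0$ otherwise. When the estimates are accurate, Lemma 2 shows that $V_i$ changes by at least
$$\pm\tau\mu-(2n+2)\zeta,$$
where the sign is the coin. The error terms sum to at most $1$.

Divide her active period into phases in which $d_i\in(D,2D]$, with $D=2^sK$ and $s\ge0$. Within one phase, let $X$ be the running sum of the terms $\pm\tau\mu$, and put
$$Q=\sum_jx_{ij}(1-x_{ij})\in[0,D/2],\qquad\rho=\frac{C_0L}{D},\qquad b=\frac14\sqrt{K/D}.$$
We claim that $\exp(-bX/\rho+2b^2Q)$ is a supermartingale. In one round its exponent changes by
$$\pm\tau R-2b^2\tau^2\|z_i\|_2^2,\qquad\text{where }R=-\frac{b\mu}{\rho}+2b^2\sum_j(1-2x_{ij})z_{ij}.$$
Since $z_i$ is simple and $b\le1/4$, we have $|R|\le(b+4b^2)\|z_i\|_\infty\le2b\|z_i\|_2$. The claim follows from $\cosh(\tau R)\le e^{\tau^2R^2/2}$.

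The supermartingale starts at a value of at most $e^{K/16}$. By the maximal inequality, except with probability $e^{K/16-4K}\le Z^{-3}$, throughout the phase we have
$$X\ge-\frac{4K\rho}{b}=-16C_0L\,2^{-s/2}.$$
There are at most $mn$ pairs of an agent and a phase, so all these bounds hold except with probability $\beta/3$. Their sum over $s$ is $-O(L)$. Once the agent becomes inactive, (1) bounds her further loss by $2K=O(L)$. ∎

*Proof of Theorem 2.* Fix any costs $c$. Subtract a constant from the costs of each good so that the cheapest agent in its support has cost zero. Let $x^0$ give each good to such an agent, and put
$$x'=(1-1/m)\,x+x^0/m.$$
By monotonicity and concavity along nonnegative directions,
$$V_i(x'_i)\ge(1-1/m)V_i(x_i)\ge V_i(x_i)-2.$$

Run Algorithm 1 on $x'$ with $\beta=1/(2m)$. Its cost is nonnegative and has expectation $(1-1/m)\,c\cdot x$. By Markov's inequality, the cost is at most $c\cdot x$ with probability at least $1/m$. This exceeds $\beta$. Hence some outcome both costs at most $c\cdot x$ and gives every agent at least $V_i(x_i)-O(\log mn)$.

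The hidden constant does not depend on $c$. No hyperplane can therefore strictly separate $x$ from the allocations within its support that satisfy this bound. Thus $x$ lies in their convex hull. ∎

### Notes on computation

We count arithmetic operations on real numbers at unit cost.

**Theorem 4.** *Fix $\epsilon$. Given value oracles and $\beta\in(0,1/2]$, in time $\operatorname{poly}(m,n,1/\beta)$ one can sample an allocation with marginals exactly $x$ that satisfies the bound of Theorem 1 with probability at least $1-\beta$. The same holds for Theorem 2, with $\log(mn/\beta)$ in place of $\log mn$.*

*Given costs $c$, one can instead find, with probability at least $1-\beta$, an allocation that satisfies the chosen bound and costs at most $c\cdot x$.*

*Proof.* Lemma 8 gives the sampler for Theorem 2. The paths in Lemma 3 can be found by computing maximum flows for all pairs of agents.

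For Theorem 1, let $K=2k^2$ and $\gamma=\beta/(3mn)$. We alternate two operations, each of which preserves $x$ in expectation.

*Cleaning.* While some $x_{ij}$ lies in $(0,\gamma)$, give good $j$ entirely to $i$ with probability $x_{ij}$. Otherwise set $x_{ij}=0$ and rescale the rest of its column. There are at most $mn$ such operations, so the first alternative ever occurs with probability at most $\beta/3$. If it never occurs, cleaning lowers each $G_i$ by at most $2m\gamma\le1$ in total. After cleaning, every fractional coordinate lies in $[\gamma,1-\gamma]$.

*Moving.* For a step size $\delta<\gamma/2$, estimate the first two derivatives of $V_i$ at $\phi(x_i)$ to within $\delta^2$. Clip the first derivatives to $[1/m,2]$, and clip the mixed derivatives to satisfy (2) in both orders. The errors remain $O(\delta^2/\gamma)$. The formulas in Lemma 4 now give positive gradients and tame matrices.

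Apply Lemma 6 to these estimates. Finding $t$ means solving a system of quadratic inequalities in the fixed dimension $k$, which takes polynomial time [Ren92]. Normalize to $\|z\|_\infty=1$ and move by $\pm\delta z$ with a fair sign.

Along this segment, the derivatives of $G_i$ of order at most three are bounded by $\operatorname{poly}(1/\gamma)$. Each active agent thus loses at most $\operatorname{poly}(1/\gamma)\,\delta^3$ in one move.

A move raises the expectation of $\|x\|_2^2\le m$ by at least $\delta^2$, and cleaning does not lower it. So the process finishes within $3m/(\beta\delta^2)$ moves, except with probability $\beta/3$. At that limit we round any remaining goods independently. An inverse-polynomial $\delta$ makes each agent's total loss from moves at most $1$. Polynomially many samples make all estimates accurate except with probability $\beta/3$. Inequality (1) completes the analysis.

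For the last assertion, use the point $x'$ from the proof of Theorem 2. Draw $r=\lceil m\ln(2/\beta)\rceil$ independent samples, each with failure probability $\beta/(2r)$, and return the cheapest. ∎

## 3 Applications

### 3.1 Generalized assignment with submodular valuations

We are given costs $c_{ij}\ge0$, a budget $B$ and targets $T_i$. Goods may be left unassigned. In this subsection $\alpha_i=\max_jv_i(\{j\})$.

We use the following result of [CVZ10, CJV15]. Take monotone submodular functions with multilinear extensions $F_i$, targets $T_i$, a fixed $\epsilon>0$, and a polytope over which linear optimization takes polynomial time. A randomized polynomial-time algorithm either finds a point of the polytope with $F_i\ge(1-1/e-\epsilon)T_i$ for all $i$, or correctly reports that no point has $F_i\ge T_i$ for all $i$.

**Theorem 5.** *For fixed $\epsilon\in(0,1/2]$, there is a randomized polynomial-time algorithm that, with high probability, does one of two things. It correctly reports that no allocation of cost at most $B$ meets all targets, or it finds an allocation of cost at most $B$ with*
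$$v_i(A_i)\ge(1-1/e-\epsilon)T_i-O(\epsilon^{-2})\alpha_i\qquad\text{for all }i.$$

*Proof.* Apply the cited result with accuracy $\epsilon/2$ to the polytope
$$\Big\{x\ge0:\ \sum_ix_{ij}\le1\text{ for all }j,\quad c\cdot x\le B\Big\}.$$
Give the unassigned fractions to a dummy agent with zero costs. Then apply the last part of Theorem 4 with parameter $\epsilon/2$. ∎

In particular, if $\alpha_i$ is at most a sufficiently small constant times $\epsilon^3T_i$, every agent receives $(1-1/e-2\epsilon)T_i$. This condition does not involve the number of agents.

### 3.2 Implementing random assignments

Let the agents have entitlements $b_i$ summing to one. The *anyprice share* $\mathrm{APS}_i$ [BEF21] is the largest value $T$ for which some distribution over bundles of value at least $T$ contains each good with probability at most $b_i$.

**Corollary 1.** *There is a lottery that gives each good to agent $i$ with probability exactly $b_i$, and in which every outcome satisfies $v_i(A_i)\ge(1-1/e)\mathrm{APS}_i-O(\log mn)\alpha_i$ for all $i$. Another lottery with these marginals always gives $(1-1/e-\epsilon)\mathrm{APS}_i-O(\epsilon^{-2})\alpha_i$.*

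*Proof.* The correlation gap [CCPV07] states that $V_i(y)\ge(1-1/e)\,\mathbb E[v_i(S)]$ for every random set $S$ with marginals at most $y$. Hence $V_i(b_i\mathbf1)\ge(1-1/e)\mathrm{APS}_i$. Apply Theorems 2 and 1. ∎

We finish by showing why the quotas must be dropped.

*Proof of Theorem 3.* There are $r$ pairs of goods. Both goods of pair $p$ are split equally between agent $0$ and agent $p$. The quota of agent $p$ forces agent $0$ to receive exactly one good from each pair. The valuations of agents $1,\dots,r$ are arbitrary.

Fix smooth functions with the following properties.

- $\chi$ is even, takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$.
- $s$ is odd, $0\le s'\le1$, $s(y)=y$ on $[-2,2]$, and $s$ is constant on $[3,\infty)$.
- $\psi$ is even and convex, has bounded derivative, vanishes on $[-1/2,1/2]$, and satisfies $\psi''\ge3\max|s''|+1$ when $1\le|y|\le3$.

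Encode a bundle by $\sigma,\tau\in\{-1,1\}^r$, which record the first and second goods of the pairs. For a large constant $W$, put
$$w=W\sqrt r,\qquad y=\frac1w\sum_p\sigma_p,\qquad y'=\frac1w\sum_p\tau_p,$$
and define on $[-1,1]^{2r}$
$$h=-w\big(s(y)s(y')+\psi(y)+\psi(y')\big)+\frac{\chi(y)\chi(y')}{2w}\sum_p\sigma_p\tau_p.$$

We first check that $h$ is submodular on the vertices of the cube. For all $p,q$,
$$w\,\frac{\partial^2h}{\partial\sigma_p\partial\tau_q}=-s'(y)s'(y')+\tfrac12\mathbf1_{p=q}\,\chi(y)\chi(y')+O(1/W).$$
The last two terms vanish unless $|y|,|y'|\le2$, and then the first term equals $-1$. For $p\ne q$,
$$w\,\frac{\partial^2h}{\partial\sigma_p\partial\sigma_q}=-s''(y)s(y')-\psi''(y)+O(1/W).$$
Here the first and last terms vanish unless $1\le|y|\le3$, and then $\psi''$ dominates them. The variables $\tau_p,\tau_q$ are symmetric. So all mixed derivatives are nonpositive when $W$ is large.

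Choose a constant $B$, independent of $r$ and $W$, that bounds the absolute first derivatives of $h$ and satisfies $\psi(y)\le By^4$. Let
$$v_0=h+4wy+Bw(y+y').$$
This function is monotone and submodular, with marginals $O(1)$. Adding a constant normalizes it and does not affect the comparison below.

Under independent uniform signs, every term except those involving $\psi$ has mean zero. Since $\mathbb E[y^4]\le3/W^4$,
$$V_0(x_0)=-2w\,\mathbb E[\psi(y)]\ge-\frac{6B\sqrt r}{W^3}.$$

Every outcome that meets the quotas has $\tau=-\sigma$. Its value is therefore
$$v_0=ws(y)^2-2w\psi(y)-\frac r{2w}\chi(y)^2+4wy.$$
Exact marginals give $\mathbb E[y]=0$, so some outcome has $y\le0$. We have $ws(y)^2\le3w|y|$. Also $\frac r{2w}(1-\chi(y)^2)\le w|y|$, because the left side vanishes for $|y|\le1$. In that outcome,
$$v_0\le-\frac r{2w}=-\frac{\sqrt r}{2W}.$$
For a sufficiently large constant $W$, the loss is $\Omega(\sqrt r)$. Since $m=2r$ and $0<\alpha_0=O(1)$, the theorem follows. ∎
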